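\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}
\newcommand{\rem}{\noindent{\bf Remark.}\ }
\newcommand{\TT}{{\mathbb T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\lL}{{\mathfrak l}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\Dir}{{\rm Dir}}

\begin{document}
\title{\bf Dirac structures along slices\\ and Poisson actions of groupoids}
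\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All Poisson actions of a Poisson groupoid, homogeneous or not, are classified
by Dirac structures along a slice, with no connectedness assumptions. The same
theorem holds for quasi-Poisson and Dirac groupoids. It contains the
classifications of Drinfel'd, Liu--Weinstein--Xu and Jotz, and it describes
transitive actions by Lagrangian subalgebras of a finite-dimensional algebra.
\end{abstract}

\section{Introduction}

A Poisson homogeneous space of a Poisson Lie group can be recovered from any
one of its points. Drinfel'd \cite{Dr} showed that the information needed there
is a Lagrangian subalgebra of the double $\g\oplus\g^*$ which is invariant
under the stabilizer and meets $\g$ in the Lie algebra of the stabilizer. Liu,
Weinstein and Xu \cite{LWX} carried this over to a Poisson groupoid
$G\rightrightarrows P$. The point becomes a section of the moment map
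$J:X\to P$, and the double becomes the Courant algebroid $A\oplus A^*$ of
\cite{LWX0}. Their theorem matches Poisson homogeneous spaces $G/H$ with
regular Dirac structures in $A\oplus A^*$, provided that $G$ and the wide
subgroupoid $H$ are $\alpha$-connected.

Later work enlarged the class of geometric structures. Jotz \cite{Jo} proved
the theorem for the Dirac groupoids of Ortiz \cite{Or}, again for
$\alpha$-connected $H$. For groups, Karolinsky and Muzykin \cite{KM} treated
quasi-Poisson structures, while Robinson \cite{Ro} and Meinrenken \cite{Me}
treated Dirac structures in arbitrary multiplicative Courant algebroids.

All of these classifications concern spaces of the form $G/H$, and for
groupoids this is a serious restriction. If $G$ has more than one orbit in $P$,
then no transitive $G$-space has this form, since its moment map is not onto.
Coadjoint orbits, regarded as spaces of the symplectic groupoid of $\g^*$, are
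thus left out. Even a space which is homogeneous in the sense of \cite{LWX}
need not be the image of $G$ under an equivariant submersion
(Example~\ref{ex:pair}).

In this paper the restriction on the space is removed. Call a smooth map
$\sigma:S\to X$ a {\bf slice} if it meets every orbit and is transverse to the
orbits. Every $G$-space has one. A slice determines a map $j=J\sigma:S\to P$
and an isotropy groupoid $H\rightrightarrows S$, whose Lie algebroid $\h$ lies
in $A\times TS$. Theorem~\ref{thm:main} says that {\em the Poisson structures
on $X$ for which the action is Poisson correspond bijectively to the
$H$-invariant Dirac structures $L$ in
$(A\oplus A^*)\times\overline{TS\oplus T^*S}$, supported on the graph of $j$,
such that $L\cap(A\times TS)=\h$}. Nothing is assumed about connectedness,
properness or the rank of $J$. When $H$ is $\alpha$-connected, the invariance
is automatic. We prove the theorem for a class of groupoids which also contains
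the quasi-Poisson groupoids of \cite{ILX}, the Dirac groupoids, and the twisted
presymplectic groupoids of \cite{BCWZ,Xu}.

Taking a section as the slice, we obtain the theorems of \cite{LWX} and
\cite{Jo}, together with their extensions to disconnected $G$ and $H$ and to
the quasi-Poisson case. Taking a point, we obtain a classification of
transitive spaces by Lagrangian subalgebras of $\ker\rho_p/(\ker\rho_p)^\perp$,
where $\rho$ is the anchor of the double. This second statement contains the
theorems of \cite{Dr} and \cite{KM}, and also the Kirillov--Kostant--Souriau
theorem. We use only the standard Courant algebroids of $G$ and $X$, so the
results of \cite{Ro,Me} for other Courant algebroids are not included.

The proof has three steps, each with a precedent. First we construct the double
by reducing $TG\oplus T^*G$. This is Jotz's construction \cite{Jo}, to which we
add a correction term. Next we encode an action as a Courant morphism to the
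double. For infinitesimal quasi-Poisson actions this is due to Bursztyn,
Iglesias Ponte and \v Severa \cite{BIS}; see also \cite{Lu,LS}. Finally we show
that such morphisms can be restricted to a slice and recovered from it. The
closest earlier result is that of Mayrand \cite{Ma}. For a quasi-symplectic
groupoid, whose double is exact, he identifies Hamiltonian actions with shifted
coisotropic structures and transfers these along Morita equivalences. This is
essentially our theorem in that case, and Definition~\ref{def:inv} extends his
compatibility condition. For general $G$, the double need not pull back to a
vector bundle with a Courant structure on $X$ or on $S$, and we work with
relations instead. Descent for Courant algebroids appears in \cite{Se,PS}.
Morita transfer of quasi-Poisson structures is studied in \cite{BCLX} and in
the recent preprint \cite{Ye}. We have not seen the full text of the latter and
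cannot exclude an overlap in the quasi-Poisson case.

Section 2 sets up a way of computing Courant brackets along maps. The groupoids
and their actions are defined in Section 3, and the double is built in
Section 4. Section 5 introduces two operations on Dirac structures, which are
used in Section 6 to define invariance and to encode actions. The
classification and the examples are in Section 7.

\section{Courant tensors}

Manifolds are Hausdorff and second countable. A {\em metric algebroid}
\cite{Va} is a vector bundle $F\to Q$ with a nondegenerate symmetric form, an
anchor $\rho:F\to TQ$ and an $\mathbb R$-bilinear bracket on sections, such
that
\begin{equation}\label{eq:metric}
\rho(e_1)\la e_2,e_3\ra=\la[e_1,e_2],e_3\ra+\la e_2,[e_1,e_3]\ra,\qquad
[e_1,e_2]+[e_2,e_1]=\rho^*d\la e_1,e_2\ra .
\end{equation}
The first identity implies $[e_1,fe_2]=f[e_1,e_2]+(\rho(e_1)f)e_2$. Courant
algebroids, with the bracket written in its non-skew form, are the metric
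algebroids which satisfy the Jacobi identity. We shall never use that identity.
The standard example is $\TT Q=TQ\oplus T^*Q$, with
\[
\la v+\xi,w+\eta\ra=\xi(w)+\eta(v),\qquad
[v+\xi,w+\eta]=[v,w]+{\cal L}_v\eta-i_wd\xi .
\]
A bar indicates that the sign of the form is reversed. A subspace $I$ is
{\em Lagrangian} if $I^\perp=I$.

A {\em family} in $F$ consists of a smooth map $\gamma:M\to Q$, a point
$o\in M$, three sections $e=(e_1,e_2,e_3)$ of $\gamma^*F$ near $o$, and three
vectors $\partial_i\in T_oM$ with $\gamma_*\partial_i=\rho e_i(o)$. Families
which occur in one formula share $M$, $o$ and the $\partial_i$. Choose a local
frame $(\epsilon_k)$ of $F$ with constant inner products. By (\ref{eq:metric}),
$T(\epsilon_k,\epsilon_l,\epsilon_n)=\la[\epsilon_k,\epsilon_l],\epsilon_n\ra$
defines a 3-form $T$ on $F$. Let $\partial_i$ differentiate components in this
frame, and put
\begin{equation}\label{eq:theta}
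\Theta(e)=\la\partial_1e_2-\partial_2e_1,e_3\ra+\la\partial_3e_1,e_2\ra
+T(e_1,e_2,e_3)\quad\mbox{at }o .
\end{equation}
This number is unchanged if the family is pulled back along a map $M'\to M$ and
the $\partial_i$ are lifted. On a product $F\times\overline{F'}$ we have
$\Theta(e,e')=\Theta(e)-\Theta(e')$.

\begin{lem}\label{lem:theta}
\begin{enumerate}
\item $\Theta(e)$ is independent of the frame. If $\gamma$ is the identity, it
equals $\la[e_1,e_2],e_3\ra(o)$.
\item Let $I$ be an isotropic subbundle of $F$ over a submanifold $Q_0$, with
$\rho(I)\subset TQ_0$. There is a form $\Upsilon_I\in\Gamma(\wedge^3I^*)$ such
that $\Theta(e)=\Upsilon_I(e_1(o),e_2(o),e_3(o))$ for every family with values
in $I$.
\end{enumerate}
\end{lem}
\pf (i) The second assertion follows from the Leibniz rule and
(\ref{eq:metric}). The flat connections defined by two frames differ by an
${\rm End}(F)$-valued 1-form on $Q$, which enters (\ref{eq:theta}) evaluated on
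$\gamma_*\partial_i=\rho e_i(o)$. The difference between the two values of
$\Theta$ thus depends only on the $e_i(o)$, and not on $\gamma$. It vanishes
when $\gamma$ is the identity, hence always.

(ii) For sections of $\gamma^*I$, the expression $\la\partial e,e'\ra$ is
tensorial and skew in $e,e'$. So $\Theta-T$ is the cyclic sum of
$\la\partial_1e_2,e_3\ra$, and $\Theta$ is skew. Moreover, we may replace the
$e_i$ by pullbacks of sections of $I$ having the same values at $o$. This
reduces us to $M=Q_0$, where the $\partial_i$ are determined by the $e_i(o)$.
\qed

We call $\Upsilon_I$ the {\em Courant tensor} of $I$. A Lagrangian subbundle is
closed under the bracket iff its Courant tensor vanishes. We shall abbreviate
$\Upsilon_I(e_1,e_2,e_3)$ to $\Upsilon_I(e)$, and likewise for other 3-forms.

\begin{lem}\label{lem:standard}
For families in $\TT Q$ with fixed vector parts, $\Theta(v+\xi)$ is a linear
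function of the triple $\xi$. If $\psi:Q\to Q'$ is smooth, and the $v_i$ and
$\xi_i$ take values in $TQ$ and $\psi^*T^*Q'$, then
$\Theta(v+\psi^*\xi)=\Theta(\psi_*v+\xi)$.
\end{lem}
\pf In a coordinate frame $T=0$, which gives the linearity. The family
$(v+\psi^*\xi,\psi_*v-\xi)$ in $\TT(Q\times Q')$ lies in the sum of the tangent
and conormal bundles of the graph of $\psi$. In coordinates adapted to the
graph, this isotropic bundle is spanned by members of the frame. Hence
$\Theta(v+\psi^*\xi)+\Theta(\psi_*v-\xi)=0$. \qed

\section{Quasi-Dirac groupoids and their actions}

Let $G\rightrightarrows P$ be a Lie groupoid, with $gh$ defined when
$\beta(g)=\alpha(h)$. We regard $P$ as a submanifold of $G$, and take the Lie
algebroid to be $A=\ker\beta_*|_P$, with the bracket of right invariant vector
fields. The bundles $V=TP\oplus A^*$ and $C=A\oplus T^*P$ are dual to each
other.

Let $X$ be a $G$-space, with moment map $J:X\to P$ and action
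$m:G\times_PX\to X$. Write $a_X$ for the infinitesimal action of $a\in A$.
Define $\mu:\TT X\to V$ as the transpose of
\[
\mu^*(a+\eta)=a_X+J^*\eta,\qquad a+\eta\in C.
\]
For $X=G$ we write $c^R$ in place of $\mu^*c$. Given $z=w+\zeta\in\TT_gG$ and
$y=v+\xi\in\TT_xX$, set
\begin{equation}\label{eq:action}
z\cdot y=m_*(w,v)+\xi'\quad\mbox{if $(w,v)\in T(G\times_PX)$ and }
m^*\xi'=\pr_1^*\zeta+\pr_2^*\xi .
\end{equation}
The following facts are standard \cite{CDW,MX,Jo}. For $X=G$, this product
makes $\TT G$ a Lie groupoid over $V$, embedded as the sum of the tangent and
conormal bundles of $P$. Its structure maps $\ha=\mu$ and $\hb$ are fibrewise
surjective bundle maps over $\alpha$ and $\beta$, and
$\ker\hb=\{c^R\mid c\in C\}$. For general $X$, the product $z\cdot y$ is
defined iff $\hb z=\mu y$. It is an action of $\TT G$ with moment map $\mu$,
linear in the pair $(z,y)$.

From (\ref{eq:action}) we get
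\begin{equation}\label{eq:rules}
c^R\cdot0=\mu^*c,\qquad
\la z\cdot y,z'\cdot y'\ra=\la z,z'\ra+\la y,y'\ra,\qquad
\Theta(z\cdot y)=\Theta(z)+\Theta(y).
\end{equation}
For the last identity, apply Lemma~\ref{lem:standard} to $m$, $\pr_1$ and
$\pr_2$.

Let $D\subset\TT G$ be a Lagrangian subbundle which is also a subgroupoid. Put
$U=D\cap V$, and let $U^0\subset C$ be its annihilator.

\begin{lem}\label{lem:U}
$U$ is a subbundle of $V$. For every $g$ we have $\ha(D_g)=U_{\alpha(g)}$ and
$\hb(D_g)=U_{\beta(g)}$, and these spaces have equal dimension. Furthermore,
$c^R(g)\in D$ iff $c\in U^0$.
\end{lem}
\pf $U$ is the image of the projection $\ha$ of the bundle $D|_P$, so it is a
subbundle. Since $D$ is Lagrangian, the annihilator of $\ha(D_g)$ is
$\{c\mid c^R(g)\in D\}$. Now $c^R(g)=c^R(\alpha(g))\cdot0_g$ and $0_g\in D$.
The annihilator is therefore the same at $g$ as at the unit $\alpha(g)$, where
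it is $U^0$. Inversion gives the image of $\hb$. Counting the kernel and image
of $\hb$ on $D_g$, we find $\dim G=\dim U^0_{\alpha(g)}+\dim U_{\beta(g)}$. As
$V$ has rank $\dim G$, the dimensions agree. \qed

\begin{defi}\label{def:quasi}
Let $\Omega\in\Gamma(\wedge^3U^*)$. We call $(G,D,\Omega)$ a {\bf quasi-Dirac
groupoid} if $\Upsilon_D=\ha^*\Omega-\hb^*\Omega$. A {\bf compatible structure}
on a $G$-space $X$ is a Lagrangian subbundle $D_X\subset\TT X$ such that
\[
\mu(D_X)\subset U,\qquad D\cdot D_X\subset D_X,\qquad
\Upsilon_{D_X}=\mu^*\Omega .
\]
\end{defi}

For $\Omega=0$ these are the Dirac groupoids and Dirac actions of \cite{Or,Jo}.
The graph of a multiplicative 2-form $\omega$ with
$d\omega=\alpha^*\Omega-\beta^*\Omega$ is another example, in which
$U\cong TP$. The main example is the graph of a multiplicative bivector field
$\pi$, which is a subgroupoid by \cite{MX}. We refer to it as the {\em bivector
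case}. There $U\cap TP=0$, and $U=\ha(D)$ projects isomorphically to $A^*$.

\begin{pro}\label{pro:bivector}
In the bivector case, the graph $D_X$ of a bivector field $\pi_X$ satisfies
$\mu(D_X)\subset U$ and $D\cdot D_X\subset D_X$ iff the graph of the action is
coisotropic in $G\times X\times\overline X$.
\end{pro}
\pf Coisotropy means that, whenever $m^*\xi'=\pr_1^*\zeta+\pr_2^*\xi$, the
product of $d=\pi^\sharp\zeta+\zeta$ and $y=\pi_X^\sharp\xi+\xi$ is defined and
equals $\pi_X^\sharp\xi'+\xi'$. Such a $\xi'$ exists iff $\hb d$ and $\mu y$
have the same component in $A^*$, and for each $\xi$ this holds for some
$\zeta$. Thus coisotropy implies both conditions. Conversely, assume the
conditions and suppose that $\xi'$ exists. Then $\hb d$ and $\mu y$ are
elements of $U$ with the same component in $A^*$, so they are equal. The
product $d\cdot y$ lies in $D_X$ and has covector part $\xi'$. \qed

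The Courant tensor of the graph of a bivector field is the Jacobiator of its
bracket, which we write as $\frac12[\pi,\pi]$. So for a Poisson groupoid, with
$\Omega=0$, a compatible bivector field is a Poisson structure for which the
action is Poisson. For a quasi-Poisson groupoid the last condition reads
$\frac12[\pi_X,\pi_X]=\Omega_X$, and we obtain the Hamiltonian spaces of
\cite{ILX}.

\section{The double of a quasi-Dirac groupoid}

From now on $(G,D,\Omega)$ is a fixed quasi-Dirac groupoid. Consider the
subbundle $N=\hb^{-1}(U)$ of $\TT G$. By Lemma~\ref{lem:U}, $N=D+\ker\hb$, and
hence $N^\perp=D\cap\ker\ha$. The {\em double} is the bundle
\[
E=(N/N^\perp)|_P
\]
with its induced nondegenerate form. For $n\in N_g$, choose $d\in D_g$ with
$\hb d=\hb n$, and let $q(n)\in E_{\alpha(g)}$ be the class of $nd^{-1}$.

\begin{lem}
The map $q:N\to E$ is a well defined, fibrewise surjective bundle map over
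$\alpha$ which preserves the forms. We have $q(n)=q(n')$ iff $n'\in nD$.
\end{lem}
\pf For composable $n_0\in N_p$ and $d_0\in D_p$ over a unit $p$, linearity
gives $n_0d_0=n_0+(d_0-\ha d_0)$. So $n_0D_p=n_0+N_p^\perp$. This shows that
$q$ is well defined and has the stated fibres. Locally $d$ can be chosen
smoothly and linearly in $n$, so $q$ is a bundle map. It preserves the forms by
(\ref{eq:rules}), since $D$ is isotropic. Given $n_0\in N_{\alpha(g)}$, there
is a $d\in D_g$ with $\ha d=\hb n_0$, and $q(n_0d)$ is the class of $n_0$. \qed

The formulas
\[
\mu(q(n))=\ha n,\qquad z\cdot q(n)=q(zn)
\]
now define a linear action of $\TT G$ on $E$, with moment map $\mu:E\to V$. We
have $\mu^*c=q(c^R)$, and the first two identities of (\ref{eq:rules}) hold.
The map $q$ embeds $U$ as a Lagrangian subbundle of $E$, on which $\mu$ is the
identity. With this identification, $q^{-1}(U)=D$ and $q(d)=\ha d$ for
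$d\in D$. Consequently
\begin{equation}\label{eq:span}
E=U+\mu^*C,\qquad \mu^*c\in U\iff c\in U^0 .
\end{equation}
The anchor $\rho$ of $E$ is the $TP$-component of $\mu$. Thus
$\rho^*\eta=q(\alpha^*\eta)$ and $\rho\rho^*=0$. We write $\varphi:A\to E$ for
the restriction of $\mu^*$.

A {\em lift} of a section $e$ of $E$ is a local section $n$ of $N$ with
$qn=e\circ\alpha$. The vector field $\rho n$ is then $\alpha$-related to
$\rho e$. Every element of $N$ is a value of some lift.

\begin{pro}\label{pro:double}
The formula
\begin{equation}\label{eq:bracket}
\la[e_1,e_2],e_3\ra\circ\alpha=\la[n_1,n_2],n_3\ra+\Omega(\hb n),
\end{equation}
where $n_i$ is any lift of $e_i$, makes $E$ a metric algebroid with
$\rho[e_1,e_2]=[\rho e_1,\rho e_2]$. For families $n$ in $N$, and for
composable families $z$ in $\TT G$ and $e$ in $E$,
\begin{equation}\label{eq:thetaE}
\Theta(qn)=\Theta(n)+\Omega(\hb n),\qquad
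\Theta(z\cdot e)=\Theta(z)+\Theta(e).
\end{equation}
\end{pro}
\pf Take two points in one $\alpha$-fibre, with lifts $n_i$ near the first and
$n_i'$ near the second. On $M=\{(g,g')\mid\alpha(g)=\alpha(g')\}$ put
\[
\partial_i=(\rho n_i,\rho n_i'),\qquad d_i(g,g')=n_i(g)^{-1}n_i'(g')\in D .
\]
Since $\rho:\TT G\to TG$ is a groupoid morphism, $d$ is a family. By
(\ref{eq:rules}),
\[
\Theta(n')=\Theta(n)+\Upsilon_D(d)=\Theta(n)+\Omega(\hb n)-\Omega(\hb n').
\]
So the right side of (\ref{eq:bracket}) is independent of the lifts and is
constant on each $\alpha$-fibre, connected or not. It is $C^\infty(P)$-linear
in $e_3$, and therefore defines a bracket. The identities (\ref{eq:metric}) are
inherited from $\TT G$, because $\Omega$ is skew. Taking $n_3=\alpha^*\eta$,
for which $\hb n_3=0$, we see that $\rho$ preserves brackets.

The graph $\{(qn,n)\}$ is an isotropic subbundle of $E\times\overline{\TT G}$
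over the graph of $\alpha$. Evaluation on lifts shows that its Courant tensor
is $\hb^*\Omega$. Lemma~\ref{lem:theta}(ii) then gives the first identity of
(\ref{eq:thetaE}).

For the second, let $z$ lie over $g:M\to G$. Pull the families back to
$M'=\{(x,h)\in M\times G\mid\beta g(x)=\alpha(h)\}$. Choose $n_i(x,h)\in N_h$
smoothly with $qn_i=e_i$, and lift $\partial_i$ to $(\partial_i,\rho n_i)$.
Then
\[
\Theta(z\cdot e)=\Theta(zn)+\Omega(\hb n)=\Theta(z)+\Theta(n)+\Omega(\hb n)
=\Theta(z)+\Theta(e).
\]
\qed

\rem In the bivector case, $\varphi$ embeds $A$ as a Lagrangian complement to
$U\cong A^*$, so $E=A\oplus A^*$ and we omit $\varphi$. The lifts $a^R$ show
that $A$ carries its own bracket. For a Poisson groupoid, lifts in $D$ which
extend sections of $U$ show that $A^*$ carries the bracket of the conormal
bundle of $P$. Two brackets satisfying (\ref{eq:metric}) differ by a 3-form,
which vanishes if they agree on $A$ and on $A^*$. Hence $E$ is the double of
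the tangent Lie bialgebroid \cite{LWX0}. The left invariant convention of
\cite{LWX} is reached by the map $a+\xi\mapsto\inv_*a+\xi$, where $\inv$ is the
inversion of $G$. This only multiplies the form by a constant.

\section{Pullback and translation of Dirac structures}

\begin{defi}
Let $j:S\to P$ be smooth. A {\bf Lagrangian field along $j$} assigns to each
$s\in S$, not necessarily continuously, a Lagrangian subspace
$L_s\subset E_{j(s)}\times\overline{\TT_sS}$ whose elements $(e,v+\xi)$ all
satisfy $\rho e=j_*v$. It is a {\bf Dirac structure along $j$} if it is a
smooth subbundle over the graph of $j$ and $\Upsilon_L=0$. The set of these is
denoted by $\Dir(j)$.
\end{defi}

These are the Courant morphisms of \cite{BIS,LM} from $\TT S$ to $E$. Ordinary
Dirac structures are a special case.

\begin{lem}\label{lem:id}
The formula
$L=\{(e+\rho^*\eta,\ \rho e+\eta)\mid e\in L_0,\ \eta\in T^*P\}$ gives a
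bijection between Dirac structures $L_0\subset E$ and $\Dir({\rm id}_P)$.
\end{lem}
\pf The bundle $W=\{(e,\rho e+\eta)\}$ is the direct sum of
$\{(e,\rho e)\}\cong E$ and $W^\perp=\{(\rho^*\eta,\eta)\}$. The formula thus
matches Lagrangian subbundles of $E$ with Lagrangian subbundles contained in
$W$. On the first summand, $\Upsilon_L=\Upsilon_{L_0}$. If the third argument
is $(\rho^*\eta,\eta)$, then $\Upsilon_L$ equals
$\eta(\rho[e_1,e_2]-[\rho e_1,\rho e_2])=0$. \qed

Let $L$ be a Lagrangian field along $j$. Let $\psi:S'\to S$ and $g:S\to G$ be
smooth maps, with $\beta g=j$. The {\em pullback} and the {\em translate} of
$L$ are defined pointwise by
\begin{align*}
\psi^!L&=\{(e,\ v'+\psi^*\xi)\mid(e,\psi_*v'+\xi)\in L\},\\
g\cdot L&=\{(z\cdot e,\ v+\xi+g^*\zeta)\mid(e,v+\xi)\in L,\
z=g_*v+\zeta,\ \hb z=\mu e\}.
\end{align*}

\begin{lem}\label{lem:calculus}
$\psi^!L$ and $g\cdot L$ are Lagrangian fields along $j\psi$ and $\alpha g$.
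Translation by a map with values in the units is the identity, and
\[
(\psi\psi')^!L=\psi'^{\,!}\psi^!L,\qquad g\cdot(h\cdot L)=(gh)\cdot L,\qquad
\psi^!(g\cdot L)=(g\circ\psi)\cdot\psi^!L ,
\]
where $gh$ is the pointwise product.
\end{lem}
\pf Pullback is a composition of linear Lagrangian relations, so it is
Lagrangian and functorial.

For the translate, we have $\rho(z\cdot e)=(\alpha g)_*v$. Isotropy follows
from (\ref{eq:rules}), since $\la z,z'\ra=(g^*\zeta)(v')+(g^*\zeta')(v)$. The
$TP$-component of the equation $\hb z=\mu e$ holds automatically. The allowed
pairs $((e,v+\xi),\zeta)$ therefore form a space of dimension
$\dim L_s+\dim P$. If such a pair gives the zero element, then $v=0$,
$\xi=-g^*\zeta$, $\ha\zeta=0$ and $e=\zeta^{-1}\cdot0$. The pair is thus
determined by a covector in $\ker\ha$, and these covectors form a space of
dimension $\dim P$. Hence $\dim(g\cdot L)_s\geq\dim L_s$. The rank of $E$ is
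constant on orbits by Lemma~\ref{lem:U}, so $g\cdot L$ is Lagrangian.

It now suffices to prove one inclusion in each remaining identity. For units,
take $z=\mu e$. For products, (\ref{eq:action}) gives
$(g_*v+\zeta)(h_*v+\zeta')=(gh)_*v+\zeta''$ with
$(gh)^*\zeta''=g^*\zeta+h^*\zeta'$. In the last identity, both sides consist of
the elements $((g_*\psi_*v'+\zeta)\cdot e,\ v'+\psi^*\xi+\psi^*g^*\zeta)$ with
$(e,\psi_*v'+\xi)\in L$. \qed

We say that $\psi$ is {\em transverse} to $L$ if, at each point, the image of
$\psi_*$ and the projection of $L$ to $TS$ together span $TS$.

\begin{pro}\label{pro:smooth}
Let $L\in\Dir(j)$. Then $g\cdot L\in\Dir(\alpha g)$. If $\psi$ is transverse to
$L$, then $\psi^!L\in\Dir(j\psi)$.
\end{pro}
\pf The pairs $((e,v+\xi),\zeta)$ in the definition of $g\cdot L$ form a vector
bundle over $S$, since $\hb:T^*G\to A^*$ is fibrewise onto. The field
$g\cdot L$ is the image of this bundle under a map which has locally constant
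rank by Lemma~\ref{lem:calculus}. So it is smooth, and its sections lift. With
$\partial_i=v_i$, Equation (\ref{eq:thetaE}) and Lemma~\ref{lem:standard} give
\[
\Theta(z\cdot e)-\Theta(v+\xi+g^*\zeta)
=\Theta(e)-\Theta(v+\xi)+\Theta(g_*v+\zeta)-\Theta(v+g^*\zeta)=0 .
\]
Likewise, the pairs $(v',(e,\psi_*v'+\xi))\in TS'\oplus\psi^*L$ form a vector
bundle, by transversality. So $\psi^!L$ is smooth and its sections lift. With
$\partial_i=v_i'$ we get
$\Theta(e)-\Theta(v'+\psi^*\xi)=\Theta(e)-\Theta(\psi_*v'+\xi)=0$. \qed

\section{Invariant Dirac structures along a map}

Let $H\rightrightarrows S$ be a Lie groupoid with structure maps
$\alpha_H,\beta_H$ and Lie algebroid $\h$. Let $f:H\to G$ be a morphism over
$j:S\to P$.

\begin{defi}\label{def:inv}
A Lagrangian field $L$ along $j$ is {\bf $H$-invariant} if
$\alpha_H^!L=f\cdot\beta_H^!L$.
\end{defi}

By Lemma~\ref{lem:calculus}, an invariant field satisfies
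\begin{equation}\label{eq:inv}
(\alpha_Hb)^!L=(f\circ b)\cdot(\beta_Hb)^!L
\end{equation}
for every smooth map $b$ into $H$. We say that $L$ {\em contains $\h$} if
$(\varphi f_*u,\alpha_{H*}u)\in L$ for all $u\in\h$.

\begin{thm}\label{thm:criterion}
An element $L$ of $\Dir(j)$ is $H$-invariant iff
\begin{enumerate}
\item $L$ contains $\h$, and
\item for each $s\in S$ and each connected component of $\beta_H^{-1}(s)$,
there is a local section $b$ of $\beta_H$, with $b(s)$ in that component, such
that (\ref{eq:inv}) holds at $s$.
\end{enumerate}
If $H$ is $\alpha$-connected, then (ii) is automatic.
\end{thm}
\pf By Proposition~\ref{pro:smooth}, $L_1=\alpha_H^!L$ and
$L_2=f\cdot\beta_H^!L$ belong to $\Dir(j\alpha_H)$. For $u\in\Gamma(\h)$, let
$u^R$ be the right invariant vector field on $H$, and put
\[
k_u=((\varphi f_*u)\circ\alpha_H,\ u^R).
\]
We have $(0,u^R)\in\beta_H^!L$ and $f_*u^R=(f_*u)^R$. Taking $\zeta=0$ in the
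translate, we see that $k_u$ is always a section of $L_2$. It is a section of
$L_1$ for all $u$ iff (i) holds. So invariance implies (i), and it implies (ii)
by (\ref{eq:inv}).

Now assume (i). Let $b$ be a local section of $\beta_H$ and let $h=b(s)$. Then
$T_hH$ is the direct sum of $b_*T_sS$ and the span of the $u^R(h)$. So
$(L_i)_h$ is spanned by the $k_u(h)$ and by its elements of the form
$(e,b_*v+\xi)$. For such an element, isotropy forces
$\xi(u^R)=\la e,\varphi f_*u\ra$, so it is determined by
$(e,v+b^*\xi)\in b^!L_i$. Hence $L_1=L_2$ at $h$ iff (\ref{eq:inv}) holds at
$s$. The latter is true when $b$ is the unit section, which proves the last
assertion.

It remains to show that the set where $L_1=L_2$ is a union of components of
$\beta_H$-fibres. Fix $u$, and fix local frames of $E$ and $\TT H$ as in
Section 2. For sections $l,l'$ of $L_i$ with $TH$-components $w,w'$, Equation
(\ref{eq:theta}) gives
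\[
0=\Upsilon_{L_i}(k_u,l,l')
=\la u^R(l),l'\ra-\la w(k_u),l'\ra+\la w'(k_u),l\ra+T(k_u,l,l').
\]
The last three terms equal $\la Bl,l'\ra$, where $B$ is an endomorphism of the
ambient bundle which does not depend on $i$. Since $L_i$ is Lagrangian,
$u^R(l)+Bl$ is a section of $L_i$. Along an integral curve of $u^R$, the
bundles $L_1$ and $L_2$ are therefore locally parallel for the same connection
$\frac d{dt}+B$. If they agree at one point of the curve, they agree at all of
its points. The $u^R$ span the tangent spaces of the $\beta_H$-fibres, and the
claim follows. \qed

We turn to the action groupoid $G\ltimes X=G\times_PX$ of a $G$-space. Here
$\alpha_H=m$, $\beta_H=\pr_2$ and $f=\pr_1$.

\begin{lem}\label{lem:equiv}
A Lagrangian field $\Lambda$ along $J$ is $G\ltimes X$-invariant iff, for all
$(e,y)\in\Lambda$, we have $\mu e=\mu y$, and $(z\cdot e,z\cdot y)\in\Lambda$
whenever $\hb z=\mu e$.
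\end{lem}
\pf The field $\pr_1\cdot\pr_2^!\Lambda$ consists of the elements
$(z\cdot e,\ (w,v)+\pr_1^*\zeta+\pr_2^*\xi)$, where $y=v+\xi$, $z=w+\zeta$,
$(e,y)\in\Lambda$ and $\hb z=\mu e$. By (\ref{eq:action}), such an element lies
in $m^!\Lambda$ iff $z\cdot y$ is defined and $(z\cdot e,z\cdot y)\in\Lambda$.
An inclusion between Lagrangian fields is an equality. \qed

\begin{thm}\label{thm:encode}
The compatible structures on $X$ correspond bijectively to the
$G\ltimes X$-invariant elements of $\Dir(J)$, by means of
\begin{align}
\Lambda&=\{(\mu y+\mu^*c,\ y+\mu^*c)\mid y\in D_X,\ c\in C\},\label{eq:Lambda}\\
D_X&=\{y\mid(e,y)\in\Lambda\mbox{ for some }e\in U\}.\label{eq:DX}
\end{align}
\end{thm}
\pf Let $D_X$ be a Lagrangian subbundle with $\mu(D_X)\subset U$ and
$D\cdot D_X\subset D_X$, and define $\Lambda$ by (\ref{eq:Lambda}). We claim
that
\begin{equation}\label{eq:saturate}
\Lambda=\{(qn,\ n\cdot y)\mid n\in N,\ y\in D_X,\ \hb n=\mu y\}.
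\end{equation}
Indeed, if $n=d+c^R$ with $d\in D$, then
$(qn,n\cdot y)=(\mu(d\cdot y)+\mu^*c,\ d\cdot y+\mu^*c)$. For the other
inclusion, take $n=\mu y+c^R$ over a unit.

Since all elements of $\Lambda_x$ are represented over the same unit,
(\ref{eq:rules}) shows that $\Lambda_x$ is isotropic. If $(y,c)$ gives zero in
(\ref{eq:Lambda}), then $y=-\mu^*c$, and $c\in U^0$ by (\ref{eq:span}). So
$\dim\Lambda_x\geq\dim X+\dim U_{J(x)}$, and $\Lambda_x$ is Lagrangian. As the
image of a bundle map of locally constant rank, $\Lambda$ is smooth. By
(\ref{eq:saturate}) and Lemma~\ref{lem:equiv}, it is an invariant Lagrangian
field along $J$.

The pairs $(n,y)$ in (\ref{eq:saturate}) form a vector bundle over
$G\times_PX$. Take three local sections of it, with
$\partial_i=(\rho n_i,\rho y_i)$. By (\ref{eq:rules}) and (\ref{eq:thetaE}),
\[
\Upsilon_\Lambda(qn,n\cdot y)=\Theta(qn)-\Theta(n\cdot y)
=\Omega(\mu y)-\Upsilon_{D_X}(y).
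\]
Thus $\Lambda\in\Dir(J)$ iff $D_X$ is compatible.

Conversely, let $\Lambda\in\Dir(J)$ be invariant. It contains
$(c^R\cdot0,c^R\cdot0)=(\mu^*c,\mu^*c)$, so the projection $\Lambda\to E/U$ is
fibrewise onto by (\ref{eq:span}). Its kernel $\Lambda'$ is a subbundle of rank
$\dim X$. Elements $(e,y)$ of $\Lambda'$ satisfy $e=\mu e=\mu y$, so $\Lambda'$
maps isomorphically onto the set $D_X$ of (\ref{eq:DX}), and
$\mu(D_X)\subset U$. Since $U$ is isotropic, $D_X$ is a Lagrangian subbundle.
Since $D\cdot U\subset U$ in $E$, we have $D\cdot D_X\subset D_X$. Also,
$\Lambda$ is spanned by $\Lambda'$ and the $(\mu^*c,\mu^*c)$, so it is given by
(\ref{eq:Lambda}). By the first part, $D_X$ is compatible.

Finally, if $\Lambda$ comes from a compatible structure, then the right side of
(\ref{eq:DX}) contains that structure and has the same rank. \qed

\section{Slices and Poisson $G$-spaces}

\begin{defi}
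Let $X$ be a $G$-space and $\sigma:S\to X$ a smooth map. Put $j=J\sigma$ and
$Y=\{(g,s)\in G\times S\mid\beta(g)=j(s)\}$. We call $\sigma$ a {\bf slice} if
\[
\theta:Y\to X,\qquad\theta(g,s)=g\cdot\sigma(s),
\]
is a surjective submersion. Its {\bf isotropy groupoid} is
$H=\{(s',g,s)\mid g\cdot\sigma(s)=\sigma(s')\}$, with $\alpha_H$, $f$ and
$\beta_H$ the three projections, in this order.
\end{defi}

Translation by local bisections shows that $\theta$ is a submersion iff the map
\begin{equation}\label{eq:transverse}
A_{j(s)}\times T_sS\to T_{\sigma(s)}X,\qquad(a,v)\mapsto\sigma_*v-a_X,
\end{equation}
is onto for all $s$. Every $G$-space thus has a slice whose dimension is the
largest codimension of an orbit, namely a countable disjoint union of small
transverse discs. Since $H=S\times_XY$, the isotropy groupoid is a Lie
groupoid. Its Lie algebroid $\h$ is the kernel of (\ref{eq:transverse}). When
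$\sigma$ is a section of $J$, the groupoid $H$ is a wide subgroupoid of $G$ and
$X=G/H$.

\begin{pro}\label{pro:descent}
For a slice $\sigma$, the map $\Lambda\mapsto\sigma^!\Lambda$ is a bijection
from the $G\ltimes X$-invariant elements of $\Dir(J)$ to the $H$-invariant
elements of $\Dir(j)$.
\end{pro}
\pf We use Lemma~\ref{lem:calculus} throughout. An invariant $\Lambda$ contains
the elements $(\varphi a,a_X)$, so $\sigma$ is transverse to it, and
$L=\sigma^!\Lambda$ belongs to $\Dir(j)$. Apply (\ref{eq:inv}) to the maps from
$H$ and from $Y$ to $G\ltimes X$ given by $(g,\sigma(s))$. The first shows that
$L$ is $H$-invariant. The second gives
\[
\theta^!\Lambda=\pr_G\cdot\pr_S^!L .
\]
Pulling back by local sections of $\theta$, we see that $L$ determines
$\Lambda$.

Conversely, let $L\in\Dir(j)$ be $H$-invariant, and put
$\bar L=\pr_G\cdot\pr_S^!L$. As $\pr_S:Y\to S$ is a submersion,
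$\bar L\in\Dir(J\theta)$. Suppose that two maps $y_i=(g_i,s_i):M\to Y$ satisfy
$\theta y_1=\theta y_2$. Then $b=(s_1,g_1^{-1}g_2,s_2)$ maps $M$ to $H$, and
(\ref{eq:inv}) gives
\begin{equation}\label{eq:cocycle}
y_2^!\bar L=g_1\cdot\bigl((g_1^{-1}g_2)\cdot s_2^!L\bigr)=g_1\cdot s_1^!L
=y_1^!\bar L .
\end{equation}
The fields $\tau^!\bar L$, for local sections $\tau$ of $\theta$, therefore fit
together to a Lagrangian field $\Lambda$ along $J$. Applying (\ref{eq:cocycle})
to $\tau\theta$ and the identity, we get $\theta^!\Lambda=\bar L$. In
particular $\bar L$ contains $0\times\ker\theta_*$. So each $\tau$ is
transverse to $\bar L$, and $\Lambda\in\Dir(J)$ by
Proposition~\ref{pro:smooth}. Pulling back $\theta^!\Lambda=\bar L$ by
$s\mapsto(j(s),s)$ gives $\sigma^!\Lambda=L$.

To check invariance, write $\tau=(\gamma,r)$, so that
$\Lambda=\gamma\cdot r^!L$ on the domain of $\tau$. For $x$ in this domain,
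$m(g,x)=\theta(g\gamma(x),r(x))$. Hence
\[
m^!\Lambda=\pr_1\cdot\bigl((\gamma\circ\pr_2)\cdot(r\circ\pr_2)^!L\bigr)
=\pr_1\cdot\pr_2^!\Lambda .
\]
\qed

\begin{pro}\label{pro:kernels}
Let $D_X$ be a compatible structure, let $\Lambda$ be given by
(\ref{eq:Lambda}), and let $L=\sigma^!\Lambda$.
\begin{enumerate}
\item $D_X\cap T^*_{\sigma(s)}X\cong L_s\cap(U\times T^*S)$.
\item In the bivector case, $D_X$ is the graph of a bivector field iff
$L\cap(A\times TS)=\h$.
\end{enumerate}
\end{pro}
\pf (i) By (\ref{eq:DX}), the map $\xi\mapsto(\mu\xi,\sigma^*\xi)$ takes the
first space onto the second. It is injective because (\ref{eq:transverse}) is
onto.

(ii) We have $(a,v)\in L$ iff $(a,\sigma_*v+\xi)\in\Lambda$ for some $\xi$ with
$\sigma^*\xi=0$. Since $\mu a\in TP$, Lemma~\ref{lem:equiv} forces $\xi$ to
vanish on the orbit as well, so $\xi=0$. Subtracting $(a,a_X)\in\Lambda$, we
arrive at the condition $(0,w)\in\Lambda$, where $w=\sigma_*v-a_X$. This is
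equivalent to $w\in D_X$, because any $w\in D_X\cap TX$ has
$\mu w\in U\cap TP=0$. So $L\cap(A\times TS)$ is the preimage of $D_X\cap TX$
under the surjection (\ref{eq:transverse}). It equals $\h$ iff $D_X\cap TX=0$
along $\sigma$. Finally, $w\mapsto0_g\cdot w$ identifies $D_X\cap T_xX$ with
$D_X\cap T_{gx}X$, and $\sigma$ meets every orbit. \qed

The classification can now be stated in full.

\begin{thm}\label{thm:main}
Let $(G,D,\Omega)$ be a quasi-Dirac groupoid, $X$ any $G$-space, and
$\sigma:S\to X$ a slice with isotropy groupoid $H$. Put $j=J\sigma$.
\begin{enumerate}
\item The formula
\[
L=\{(\mu y+\mu^*c,\ v+\sigma^*\xi)\mid y\in D_X,\ c\in C,\
y+\mu^*c=\sigma_*v+\xi\}
\]
defines a bijection from the compatible structures $D_X$ on $X$ to the
$H$-invariant Dirac structures $L$ along $j$.
\item If $H$ is $\alpha$-connected, these are exactly the Dirac structures
along $j$ which contain $\h$.
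\item If $G$ is a Poisson groupoid, the Poisson structures on $X$ for which the
action is Poisson correspond to the $H$-invariant $L$ with
$L\cap(A\times TS)=\h$. If $G$ is a quasi-Poisson groupoid, the same is true of
the Hamiltonian quasi-Poisson structures on $X$.
\end{enumerate}
\end{thm}
\pf The map in (i) is the composite of the bijections in
Theorem~\ref{thm:encode} and Proposition~\ref{pro:descent}. Part (ii) follows
from Theorem~\ref{thm:criterion}. Part (iii) follows from
Propositions~\ref{pro:bivector} and \ref{pro:kernels}(ii). \qed

When $H$ is $\alpha$-connected, the space $X$ itself can be recovered from $L$.
In the bivector case, call $L\in\Dir(j)$ {\em regular} if the subspaces
\[
\{(l_{g*}\inv_*a,\ v)\mid(a,v)\in L_s\cap(A\times TS)\}\subset T_{(g,s)}Y
\]
are the tangent spaces to the fibres of a surjective submersion with connected
fibres. Here $l_g$ is left translation.

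\begin{cor}\label{cor:regular}
Let $G$ be a Poisson or quasi-Poisson groupoid and $j:S\to P$ a smooth map. The
regular Dirac structures along $j$ correspond bijectively to the isomorphism
classes of triples $(X,\pi_X,\sigma)$, where $X$ is a $G$-space, $\pi_X$ is a
compatible bivector field, and $\sigma$ is a slice with $J\sigma=j$ and
$\alpha$-connected isotropy groupoid.
\end{cor}
\pf For any slice, $\theta_*(\inv_*a,v)=\sigma_*v-a_X$ at $(j(s),s)$, since
$\inv_*a=\alpha_*a-a$. By equivariance, $\ker\theta_*$ is the left translate of
$\h$ in the above sense. The fibres of $\theta$ are translates of the
$\alpha_H$-fibres. So a triple gives a regular $L$, and $(X,\sigma)$ is
recovered from $L$ as a leaf space.

Conversely, let $L$ be regular, with submersion $\theta:Y\to X$. The fibres of
$\theta$ lie in the level sets of $\alpha\circ\pr_G$ and are permuted by left
translations. So $X$ is a $G$-space, and $\sigma(s)=\theta(j(s),s)$ is a slice.
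By the previous paragraph, $H$ is $\alpha$-connected and
$\h=L\cap(A\times TS)$. By Theorem~\ref{thm:main}, $L$ comes from a unique
$\pi_X$. \qed

\rem Take $j={\rm id}_P$ and use Lemma~\ref{lem:id}. For an $\alpha$-connected
Poisson groupoid, Corollary~\ref{cor:regular} is then the main theorem of
\cite{LWX}. For $\Omega=0$, Theorem~\ref{thm:main}(i)--(ii) is the
classification of Dirac homogeneous spaces in \cite{Jo}.

\medskip

At the other extreme, $j$ is constant, with value $p$. Let $G_p$ be the
isotropy group, $\g_p\subset A_p$ its Lie algebra, and
\[
\dd_p=\ker\rho_p/\rho^*(T_p^*P)=\ker\rho_p/(\ker\rho_p)^\perp .
\]
Families with $\partial_i=0$ show that $\la[e_1,e_2],e_3\ra$ defines a 3-form
on $\ker\rho_p$. It vanishes when $e_3=\rho^*\eta$, since
$[\rho e_1,\rho e_2]=0$ at $p$. So $\dd_p$ has a skew bracket with an invariant
nondegenerate form, and it is a Lie algebra when $E$ is a Courant algebroid.
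The map $\varphi$ induces $\varphi_p:\g_p\to\dd_p$, which need not be
injective. The group $G_p$ acts on $\dd_p$ by
\[
{\rm Ad}_g[e]=[\zeta\cdot e],\qquad\zeta\in T_g^*G,\quad\hb\zeta=\mu e .
\]
Indeed, two choices of $\zeta$ differ by some $\alpha^*\eta$, which changes
$\zeta\cdot e$ by $\rho^*\eta$. Also $\la\zeta\cdot e,\zeta'\cdot e'\ra=\la
e,e'\ra$, so $(\ker\rho_p)^\perp$ is preserved.

\begin{cor}\label{cor:point}
Let $G$ be a Poisson or quasi-Poisson groupoid and $p\in P$.
\begin{enumerate}
\item Let $K\subset G_p$ be a closed subgroup with Lie algebra $\kk$, and let
$S$ be a $K$-manifold. The compatible bivector fields on
$\beta^{-1}(p)\times_KS$ correspond bijectively to the $K$-invariant Dirac
structures $\lL\subset\dd_p\times\overline{\TT S}$ such that
\[
\{(a,v)\in\g_p\times TS\mid(\varphi_pa,v)\in\lL\}=\{(a,a_S)\mid a\in\kk\}.
\]
\item Transitive $G$-spaces over the orbit of $p$, with a compatible bivector
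field, are classified up to isomorphism by the $G_p$-conjugacy classes of pairs
$(K,\lL)$. Here $K\subset G_p$ is a closed subgroup, and $\lL\subset\dd_p$ is a
$K$-invariant Lagrangian subalgebra with $\varphi_p^{-1}(\lL)=\kk$.
\end{enumerate}
\end{cor}
\pf (i) The map $\sigma(s)=[p,s]$ is a slice, with $j$ constant and
$H=K\ltimes S$. A Lagrangian field along $j$ lies in $\ker\rho_p\times\TT S$,
so it is the preimage of a Lagrangian field $\lL$ in
$\dd_p\times\overline{\TT S}$. By (\ref{eq:theta}), the Courant tensors
correspond. For the section $b(s)=(ks,k,s)$, where $k\in K$ is fixed, Equation
(\ref{eq:inv}) says that $\lL$ is invariant under $k$. Now apply
Theorems~\ref{thm:criterion} and \ref{thm:main}.

(ii) Choose $x\in J^{-1}(p)$, with stabilizer $K$. The orbit map
$\beta^{-1}(p)\to X$ is onto and has constant rank, so
$X\cong\beta^{-1}(p)/K$. Apply (i) with $S$ a point. By (\ref{eq:inv}) for
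$\Lambda$, replacing $x$ by $gx$, with $g\in G_p$, replaces $(K,\lL)$ by
$(gKg^{-1},{\rm Ad}_g\lL)$. \qed

Three examples show the range of these statements.

\begin{ex}{\rm
If $G$ is a group, then $\dd_p=\g\oplus\g^*$, and Corollary~\ref{cor:point}(ii)
gives the theorems of \cite{Dr} and \cite{KM}. Part (i), with $S$ a
representation of $K$, describes every proper Poisson action in an invariant
tubular neighbourhood of an orbit. If $G$ is a transitive groupoid, every
$G$-space has the form $\beta^{-1}(p)\times_{G_p}J^{-1}(p)$. Part (i) then
describes all Poisson actions of $G$ in terms of $G_p$, $\dd_p$ and
$\varphi_p$.}
\end{ex}

\begin{ex}{\rm
Let $G$ be a symplectic groupoid. Then $\rho:U\to TP$ is an isomorphism, so
$\ker\rho=\rho^*(T^*P)$ and $\dd_p=0$. The transitive Poisson $G$-spaces are
therefore the coverings $\beta^{-1}(p)/K$ of the orbits, with $K$ open in
$G_p$, and each has exactly one compatible Poisson structure. For the cotangent
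groupoid of a Lie group, this is the Kirillov--Kostant--Souriau theorem.

Now let $X=G/H$ be a Poisson homogeneous space, with Dirac structure
$L_0\subset E$. If $\pi_X^\sharp\xi=0$, then $\mu\xi\in U\cap A^*=0$, so
$0_g\cdot\xi$ is defined. The corank of $\pi_X$ is thus constant on orbits. By
Proposition~\ref{pro:kernels}(i) and Lemma~\ref{lem:id}, it equals
$\dim(L_0\cap\ker\rho)_p$ on the orbit of $\sigma(p)$. Hence $X$ is symplectic
iff $\rho:L_0\to TP$ is an isomorphism. This decides the nondegeneracy question
in the last example of \cite{LWX}; for $H=P$, compare the gauge transformations
of \cite{BR}.}
\end{ex}

\begin{ex}\label{ex:pair}{\rm
Let the pair groupoid $G=P\times\overline P$ of a Poisson manifold act on
$X=P\times M$. A section of $J$ is a map $\chi:P\to M$. It is saturating in the
sense of \cite{LWX} iff $\chi$ is onto, and it is a slice iff $\chi$ is also a
submersion.

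Take $P=S^2$ and $M=T^2$. There is a smooth surjection $S^2\to T^2$, so $X$ is
homogeneous. There is no submersion, since it would lift to a submersion of
$S^2$ into $\mathbb R^2$. So $X$ does not arise from a regular Dirac structure
in $A\oplus A^*$. Corollary~\ref{cor:point}(i) does apply, with $S=M$ and
$\dd_p=0$, and it gives one compatible Poisson structure on $X$ for each
Poisson structure on $M$.

Finally, take $P=\mathbb R^2$ with the zero Poisson structure, and let
$\chi:\mathbb R^2\to T^2$ be the covering map. Then
$H=\mathbb Z^2\ltimes\mathbb R^2$ and $\h=0$. Every Poisson structure on
$\mathbb R^2$ gives a Dirac structure with $L_0\cap A=0$, but only the periodic
ones come from $X$. So the invariance in Theorem~\ref{thm:main} cannot be
omitted when $H$ is not $\alpha$-connected.}
\end{ex}

\begin{thebibliography}{99}
\bibitem{BCLX} F. Bonechi, N. Ciccoli, C. Laurent-Gengoux and P. Xu, Shifted
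Poisson structures on differentiable stacks, {\em Int. Math. Res. Not.} (2022),
6627--6704.
\bibitem{BCWZ} H. Bursztyn, M. Crainic, A. Weinstein and C. Zhu, Integration of
twisted Dirac brackets, {\em Duke Math. J.} {\bf 123} (2004), 549--607.
\bibitem{BIS} H. Bursztyn, D. Iglesias Ponte and P. \v Severa, Courant
morphisms and moment maps, {\em Math. Res. Lett.} {\bf 16} (2009).
\bibitem{BR} H. Bursztyn and O. Radko, Gauge equivalence of Dirac structures
and symplectic groupoids, {\em Ann. Inst. Fourier} {\bf 53} (2003).
\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, Groupo\"\i des
symplectiques, {\em Publ. D\'ep. Math. Univ. Lyon} {\bf 2A} (1987).
\bibitem{Dr} V. G. Drinfel'd, On Poisson homogeneous spaces of Poisson--Lie
groups, {\em Theoret. and Math. Phys.} {\bf 95} (1993).
\bibitem{ILX} D. Iglesias Ponte, C. Laurent-Gengoux and P. Xu, Universal
lifting theorem and quasi-Poisson groupoids, {\em J. Eur. Math. Soc.} {\bf 14}
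(2012).
\bibitem{Jo} M. Jotz, Infinitesimal objects associated to Dirac groupoids and
their homogeneous spaces, arXiv:1009.0713.
\bibitem{KM} E. Karolinsky and K. Muzykin, On quasi-Poisson homogeneous spaces
of quasi-Poisson Lie groups, arXiv:math/0303298.
\bibitem{LM} D. Li-Bland and E. Meinrenken, Courant algebroids and Poisson
geometry, arXiv:0811.4554.
\bibitem{LS} D. Li-Bland and P. \v Severa, Quasi-Hamiltonian groupoids and
multiplicative Manin pairs, {\em Int. Math. Res. Not.} (2011).
\bibitem{LWX0} Z.-J. Liu, A. Weinstein and P. Xu, Manin triples for Lie
bialgebroids, {\em J. Differential Geom.} {\bf 45} (1997).
\bibitem{LWX} Z.-J. Liu, A. Weinstein and P. Xu, Dirac structures and Poisson
homogeneous spaces, {\em Comm. Math. Phys.} {\bf 192} (1998);
arXiv:dg-ga/9611001.
\bibitem{Lu} J.-H. Lu, Poisson homogeneous spaces and Lie algebroids associated
to Poisson actions, {\em Duke Math. J.} {\bf 86} (1997).
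\bibitem{MX} K. Mackenzie and P. Xu, Lie bialgebroids and Poisson groupoids,
{\em Duke Math. J.} {\bf 73} (1994).
\bibitem{Ma} M. Mayrand, Shifted coisotropic structures for differentiable
stacks, arXiv:2312.09214.
\bibitem{Me} E. Meinrenken, Dirac actions and Lu's Lie algebroid,
arXiv:1412.3154.
\bibitem{Or} C. Ortiz, Multiplicative Dirac structures, {\em Pacific J. Math.}
{\bf 266} (2013).
\bibitem{PS} B. Pym and P. Safronov, Shifted symplectic Lie algebroids,
arXiv:1612.09446.
\bibitem{Ro} P. J. Robinson, The classification of Dirac homogeneous spaces,
arXiv:1411.2958.
\bibitem{Se} P. \v Severa, Poisson--Lie T-duality and Courant algebroids,
{\em Lett. Math. Phys.} {\bf 105} (2015).
\bibitem{Va} I. Vaisman, On the geometry of double field theory,
{\em J. Math. Phys.} {\bf 53} (2012).
\bibitem{Xu} P. Xu, Momentum maps and Morita equivalence,
{\em J. Differential Geom.} {\bf 67} (2004).
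\bibitem{Ye} T. Ye, On the Morita transfer of quasi-Poisson structures,
arXiv:2612.01488.
\end{thebibliography}
\end{document}
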